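\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title[Unavoidable Singularities of Frame Bundle Limits]{Unavoidable Singularities in Limits of Frame Bundles of Collapsing Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

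\begin{document}

\begin{abstract}
For each even $n\ge6$, we construct metrics of almost nonnegative sectional curvature on $S^n$ which collapse to a space $X$ that is not the quotient of any topological manifold with a synthetic lower Ricci curvature bound. More precisely, every $\RCD(K,N)$ space with a compact group of measure-preserving isometries and orbit space $X$ is a fiber bundle over $X$, and so inherits its topological singularities. Consequently, no choice of invariant metrics on the frame bundles with bounded diameter and Ricci curvature bounded below can restore the manifold conclusion in Yamaguchi's conjecture. The proof rests on a rigidity theorem for isotropy groups, obtained from a heat kernel estimate along orbits. We also show that, without collapse, a change of connection does restore the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

The theory of collapse with bounded sectional curvature is built on Fukaya's description of the limit spaces \cite{Fuk}. Each limit $X$ of $n$-manifolds $M_i$ is the quotient of a manifold $Y$ by an isometric $\OO(n)$ action, and $Y$ is obtained as a limit of frame bundles. Yamaguchi \cite[p.~323]{Yam} conjectured that the frame bundles $FM_i$ still converge to a topological manifold when only
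\begin{equation}\label{eq:class}
 \sec(M_i)\ge-1,\qquad \diam(M_i)\le D
\end{equation}
is assumed. This would describe all singularities of $X$ as quotient singularities.

Qian and Tuschmann \cite{QT} recently disproved the conjecture for the Levi--Civita connection metrics, and asked for alternatives. Their examples do not collapse, so that $X$ is itself a manifold. The singularities of $Y$ come from the holonomy of one particular connection, and they disappear for other connections (Proposition~\ref{prop:repair}). Even under two-sided bounds, one modifies the metrics on $FM_i$ to obtain curvature control before passing to the limit. The analogue of Fukaya's theorem is therefore the following statement, in which the metrics may be chosen freely.
\begin{enumerate}[label=(F)]
\item If $M_i\to X$ satisfies \eqref{eq:class}, then the frame bundles carry invariant metrics, with orbit spaces $M_i$, uniformly bounded diameters and a uniform lower Ricci curvature bound, which subconverge to a topological manifold.
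\end{enumerate}
Disconnected frame bundles are to be treated one component at a time.

Statement (F) holds in the three classical situations. Under two-sided curvature bounds it is Fukaya's theorem, in the form given by Si and Xu \cite[Remark~1.2]{SX}. Without collapse, one shrinks the fibers and applies Perelman's Stability Theorem \cite{Kap2}. If a fixed manifold $M$ is collapsed along an effective action of a compact group $L$, as in \cite{PWZ}, one collapses $FM$ along the lifted free action and obtains the smooth manifold $FM/L$.

In this paper we show that (F) is false. The obstruction lies in the limit space $X$ alone. It applies to every sequence converging to $X$, to every bundle over such a sequence, and to every compact structure group.

To describe $X$, let $g_\FS$ be the Fubini--Study metric on $\CP^m$ with $1\le\sec\le4$. Fix a smooth concave function $\phi$ on $[0,4]$ with $\phi(4-r)=\phi(r)$ and $\phi(r)=r$ for $r\le1$. For a metric $g$ on $\CP^m$, let $X(g)$ be the completion of
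\[
 \bigl((0,4)\times\CP^m,\ dr^2+\phi(r)^2g\bigr).
\]
It is a suspension with two conical vertices. The space $X(g_\FS)$ is the quotient of a smooth sphere by a circle action with two fixed points. We perturb $g_\FS$ so that it has constant curvature one near a closed geodesic. The perturbed space is still a collapsed limit of spheres.

The perturbation produces a flat region containing straight lines that pass arbitrarily close to a vertex. Suppose that $X(g)=Y/G$, where $Y$ has a lower Ricci bound. Along these lines, the logarithm of the density of the quotient measure is semiconcave, and this makes it Lipschitz up to the vertex. Bochner's inequality then shows that the Euclidean coordinates have almost parallel gradients on $Y$, with errors that are summable over the scales. Hence no direction in an orbit can shrink to zero at the vertex, which is what would be needed to resolve the singularity.

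For smooth Riemannian submersions and sectional curvature, restrictions coming from flats and from the conjugate radius of the base were found by Pro--Wilhelm \cite{PW} and Gonz\'alez-\'Alvaro--Guijarro \cite{GG}. Topological restrictions on collapse under \eqref{eq:class} were obtained by Kapovitch \cite{Kap1}. Our heat kernel computation adapts the commutator estimates of Ambrosio--Trevisan \cite{AT} and Bru\`e--Semola \cite{BS}. The new point is to apply it to pairs of points on one orbit, and to carry it all the way to a singular orbit. No regularity of $Y$ or of its orbits is assumed.

We work with $\RCD(K,N)$ spaces, always with $N<\infty$ and with a reference measure of full support. They include all finite-dimensional Alexandrov spaces and all limits, collapsed or not, of manifolds of bounded dimension with Ricci curvature bounded below. Our main result reads as follows.

\begin{theorem}[Collapsing spheres]\label{thm:main}
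Let $m\ge2$. Arbitrarily $C^1$-close to $g_\FS$ there is a smooth metric $g$ on $\CP^m$ for which $X=X(g)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are smooth metrics $\widehat g_i$ on $S^{2m+2}$ with $\sec_{\widehat g_i}\ge-1/i$ which converge to $X$ in the Gromov--Hausdorff topology.
\item Let $Y$ be an $\RCD(K,N)$ space, for any $K$ and $N$, and let $G$ be a compact group of measure-preserving isometries with $Y/G$ isometric to $X$. Then $Y\to X$ is a locally trivial fiber bundle. If $y$ lies over a vertex and $l=\dim Gy$, then
\begin{equation}\label{eq:homology}
 H_j(Y,Y\setminus\{y\};\Z)\cong
 \begin{cases}\Z,& j=l+3,\ l+5,\ \dots,\ l+2m+1,\\0,&\text{otherwise.}\end{cases}
\end{equation}
In particular, $Y$ is not homeomorphic to a manifold or an orbifold, with or without boundary.
\end{enumerate}
\end{theorem}

\begin{corollary}[Frame bundles]\label{cor:frames}
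Let $E_i$ be closed connected Riemannian manifolds of fixed dimension, with uniformly bounded diameters and a uniform lower Ricci bound. Suppose that compact groups $G_i$ act isometrically on $E_i$ and that $E_i/G_i\to X$. Then no Gromov--Hausdorff limit of the $E_i$ is a topological manifold or orbifold. In particular, \textup{(F)} fails in every dimension $n\ge6$.
\end{corollary}

Part (ii) is a case of a general rigidity statement. We call a geodesic $[0,\pi]\to\Sigma$, not necessarily injective, \emph{round} if $\sec\equiv1$ on a neighborhood of its image.

\begin{theorem}[Rigidity of isotropy]\label{thm:rigid}
Let $(\Sigma^k,g)$, $k\ge2$, be a closed connected Riemannian manifold containing a round geodesic. Let $G$ be a compact group of measure-preserving isometries of a compact $\RCD(K,N)$ space $Y$. Suppose that the unit ball about a point $v\in Y/G$ is the truncated cone $dr^2+r^2g$, $r<1$, with vertex $v$.

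Then all orbits over this ball have the same dimension $l$. Every point over $v$ has a neighborhood homeomorphic to $\R^l\times C^\circ(\widetilde\Sigma)$, where $\widetilde\Sigma$ is a connected finite cover of $\Sigma$ and $C^\circ$ denotes the open cone. If $\Sigma$ is simply connected, then $Y\to Y/G$ is a trivial bundle near $v$.
\end{theorem}

\section{The metrics on the link}

The first two steps of the following construction are an explicit instance of local flexibility near a submanifold; compare \cite{BH}.

\begin{lemma}\label{lem:link}
Let $m\ge2$ and $0<\eps\le1$. There is a smooth family of metrics $g_s$, $0\le s\le1$, on $\CP^m$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g_0=\lambda^2g_\FS$ with $\lambda<1$, and $\partial_sg_s$ is negative definite;
\item $\sec_{g_s}\ge1+\frac\eps2(1-s)$;
\item $g_1$ has constant curvature one near a closed geodesic, and $g_1$ is as $C^1$-close to $(1+3\eps)^{-1}g_\FS$ as we wish.
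\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=2m$ and $h_0=(1+3\eps)^{-1}g_\FS$. Take Fermi coordinates $(t,w)\in\R\times\R^{k-1}$ along a simple closed geodesic. They are defined modulo $(t,w)\mapsto(t+L,Aw)$ with $A\in\OO(k-1)$. Let $b=|w|$. For a smooth function $q(b)$ which is constant near $0$, the metric
\[
 h[q]=V\,dt^2+V^{-1}db^2+b^2g_{S^{k-2}},\qquad V=1-q(b)b^2,
\]
is smooth and well defined near the geodesic. Its curvature operator is diagonal. With dots denoting derivatives in $\log b$, the eigenvalues are
\begin{equation}\label{eq:eigen}
 \frac{1-V}{b^2}=q,\qquad -\frac{V'}{2b}=q+\frac12\dot q,\qquad
 -\frac{V''}2=q+\frac32\dot q+\frac12\ddot q .
\end{equation}
If $q$ and $\dot q$ are bounded, then $h[q]$ differs from $dt^2+|dw|^2$ by $O(b^2)$, with first derivatives $O(b)$. The same is true of $h_0$.

Let $c=1+2\eps$ and let $\eta>0$ be small. Choose $\psi(b)\in[0,1]$, equal to $1$ near $0$ and to $0$ for $b\ge\eta$, with $|b\psi'|+|b^2\psi''|\le\eta$. Put
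\[
 h'=(1-\psi)h_0+\psi\,h[c].
\]
Up to errors $O(\eta)$, the second derivatives of $h'$ are the corresponding convex combinations of those of $h_0$ and $h[c]$. The same therefore holds for the curvature tensors, and $\sec_{h'}\ge c-O(\eta)\ge1$.

Inside the region where $\psi=1$, we replace the constant $c$ by a nondecreasing function $q$ which equals $1$ near $0$ and equals $c$ near the boundary of that region. By spreading the transition over a long interval in $\log b$, we can arrange that $\dot q+|\ddot q|\le\eps$, and that $\ddot q\ge0$ wherever $q\le1+\eps$. By \eqref{eq:eigen}, the resulting metric $h_1$ has $\sec\ge1$. It has constant curvature one near the closed geodesic $\{w=0\}$, and $\|h_1-h_0\|_{C^1}=O(\eta)$.

Now let $h_s=(1-s)h_0+sh_1$. In coordinates, the $(0,4)$ curvature tensor is a constant-coefficient linear expression in the second derivatives, plus a smooth function of the $1$-jet. Hence
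\[
 R_{h_s}=(1-s)R_{h_0}+sR_{h_1}+O\bigl(s(1-s)\eta^2\bigr),
\]
and the same formula holds for the squared norms of bivectors. For small $\eta$ this gives $\sec_{h_s}\ge1+2\eps(1-s)$. The family $g_s=(1+\eps(1-s))h_s$ then satisfies (a)--(c).
\end{proof}

From now on $g=g_1$ and $X=X(g)$. Running through the closed geodesic as often as necessary, we see that $g$ has a round geodesic.

\section{The collapsing spheres}

We first connect the cone over $g$ to a cone over a multiple of $g_\FS$. Cones with slowly varying cross sections are a familiar device; see, for example, \cite{CN}.

\begin{lemma}\label{lem:cone}
There is a smooth function $\sigma:\R\to[0,1)$, with $\sigma=0$ on $(-\infty,0]$ and $\sigma(\tau)=1-e^{-\beta\tau}$ for some $\beta>0$ and all large $\tau$, such that
\[
 dr^2+r^2g_{\sigma(\log r)}
\]
has nonnegative sectional curvature on $(0,\infty)\times\CP^m$.
\end{lemma}

\begin{proof}
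Fix a smooth function $\zeta$ which vanishes on $(-\infty,0]$, is convex near $0$, has positive derivative on $(0,\infty)$, and equals $1-e^{-x}$ for $x\ge1$. Put $\sigma(\tau)=\zeta(\beta\tau)$. For small $\beta$,
\[
 0\le\sigma'\le C\beta(1-\sigma),\qquad \sigma''\ge-\sigma'/2,
\]
where $C$ does not depend on $\beta$. The levels of $r$ have shape operator $r^{-1}(I+\frac12\sigma'B)$, where $B=g_s^{-1}\partial_sg_s$ is negative definite. Let $U,W$ be orthonormal and tangent to a level. The Riccati, Gauss and Codazzi equations give, for small $\beta$,
\begin{align*}
 r^2R(W,\partial_r,\partial_r,W)&=-\tfrac12(\sigma'+\sigma'')\langle BW,W\rangle+O(\sigma'^2)\ge c\,\sigma',\\
 r^2R(W,U,U,W)&=\sec_{g_\sigma}(U,W)-1+O(\sigma')\ge\tfrac\eps4(1-\sigma),\\
 r^2R(W,\partial_r,U,W)&=O(\sigma'),
\end{align*}
with $c>0$ independent of $\beta$. Every plane is spanned by some $W$ and $\cos\alpha\,\partial_r+\sin\alpha\,U$. Its curvature is a quadratic form in $(\cos\alpha,\sin\alpha)$, which is nonnegative because $\sigma'^2\le C\beta\,\sigma'(1-\sigma)$.
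\end{proof}

\begin{proposition}\label{prop:spheres}
The space $X$ is a Gromov--Hausdorff limit of smooth metrics on $S^{2m+2}$ whose lower sectional curvature bounds tend to zero.
\end{proposition}

\begin{proof}
The smooth part of $X$ has $\sec\ge0$, since $\phi''\le0$, $|\phi'|\le1$ and $\sec_g\ge1$. For large $j$, we modify $X$ symmetrically at both ends.

On $r\le1/2$ we use $dr^2+r^2g_{\sigma(\log(jr))}$, and on $[1/2,1]$ we interpolate to the metric of $X$ with a fixed cutoff. The two metrics differ there by a tensor which tends to zero smoothly as $j\to\infty$. By Lemma~\ref{lem:cone}, the result has $\sec\ge-o(1)$.

For $r\le1/j$, this metric equals $dr^2+\lambda^2r^2g_\FS$. Put $r_j=(1-\lambda)/(2j)$. We replace $\lambda r$ by a smooth concave function on $[r_j,1/j]$ which equals $r-r_j$ near $r_j$ and $\lambda r$ near $1/j$. This introduces no negative curvature. We obtain spaces $X_j$ which coincide near their two vertices with $\mathbb C^{m+1}/S^1$. The metrics converge on compact subsets of the smooth part of $X$, and the caps $\{r\le\rho\}$ have diameter at most $2\rho$. Thus $X_j\to X$.

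Let $\pi$ be the Hopf projection, and let $\vartheta$ be its connection form, so that $g_{S^{2m+1}}=\pi^*g_\FS+\vartheta^2$. Choose a smooth positive function $\rho(r)$ on $(r_j,4-r_j)$ which, near each endpoint, equals the distance to that endpoint. On $(r_j,4-r_j)\times S^{2m+1}$ consider
\[
 \pi^*g_{X_j}+\frac{t^2\rho^2}{t^2+\rho^2}\,\vartheta^2 .
\]
Near both ends, this is the Cheeger deformation $(\mathbb C^{m+1}\times S^1(t))/S^1$ of the flat metric. It therefore extends smoothly to $S^{2m+2}$ and has $\sec\ge0$ there. On the remaining compact part, the O'Neill tensors of the projection to $X_j$ tend to zero with their derivatives as $t\to0$. The curvature tensor thus converges to that of $X_j\times\R$. Since the circles have length at most $2\pi t$, it suffices to choose $t=t_j$ small.
\end{proof}

\section{The quotient measure near the vertex}\label{sec:measure}

In Sections~\ref{sec:measure} and~\ref{sec:heat} we assume the hypotheses of Theorem~\ref{thm:rigid}, with $K=-\kappa\le0$. Write $\mm$ for the measure on $Y$, $P:Y\to Y/G$ for the projection, and $\mu=P_*\mm$. The group $G$ is a Lie group \cite{Sos}. By \cite[Theorem~1.1]{GKMS}, $(Y/G,\mu)$ inherits the curvature-dimension condition. In particular, $\mu$ is doubling, and the relative entropy is $(-\kappa)$-convex along Wasserstein geodesics. Constants $c,C>0$ may depend on all these data, but not on the parameters $r$, $t$, $\Lambda$ introduced below.

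Let $e_1,\dots,e_{k+1}$ be the standard basis of $\R^{k+1}$. Developing along the round geodesic gives a local isometry $U\to\Sigma$, where $U\subset S^k$ is a neighborhood of the half circle
\[
 \{\cos\theta\,e_1+\sin\theta\,e_2:\ |\theta|\le\pi/2\}.
\]
Taking cones, we obtain a local isometry
\[
 \iota:\mathcal C=\{\xi\in\R^{k+1}:\ 0<|\xi|<1,\ \xi/|\xi|\in U\}\longrightarrow Y/G,
 \qquad d(v,\iota\xi)=|\xi|.
\]
For $\delta>0$ and $0<r\le1/8$, put
\[
 \mathcal C'=\{\xi:\ 0<|\xi|\le\tfrac14,\ \angle(\xi,e_1)\le10\delta\},\qquad
 D_j(r)=B(re_1,j\delta r)\subset\R^{k+1}.
\]
We fix $\delta$ so small that the following two conditions hold.
\begin{enumerate}[label=(\Alph*)]
\item There is a compact set $U'\subset U$ with this property: if $\xi\in\mathcal C'$ and $e$ is a unit vector with $\angle(e,e_2)\le\delta$, then the line $\xi+\R e$ misses the origin and lies in the cone over $U'$.
\item The ball $D_5(r)$ lies in $\mathcal C'$, and $\iota$ maps it isometrically onto a metric ball of the same radius.
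\end{enumerate}
Condition (A) can be achieved because the directions of such a line form a half circle close to the one above. Condition (B) is scale invariant. We identify $D_5(r)$ with its image and write $B_j(r)=P^{-1}(D_j(r))$.

\begin{lemma}\label{lem:density}
In the charts given by $\iota$, we have $\mu=e^{\ell}\,d\xi$ for a locally Lipschitz function $\ell$ on $\mathcal C$. Moreover,
\[
 |\ell|+|\nabla\ell|\le C\qquad\text{almost everywhere on }\mathcal C'.
\]
\end{lemma}

\begin{proof}
Let $B\subset\mathcal C$ be a ball so small that the minimizing geodesics of $Y/G$ between its points are the straight segments. On $B$, put $\nu=e^{-\kappa|\xi|^2/2}\mu$. The entropy relative to $\nu$ is the entropy relative to $\mu$ plus the integral of $\kappa|\xi|^2/2$. It is therefore convex along Wasserstein geodesics in $B$. By Jensen's inequality,
\[
 \nu((1-s)A_0+sA_1)\ge\nu(A_0)^{1-s}\nu(A_1)^s
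\]
for compact $A_0,A_1\subset B$. By Borell's theorem \cite{Bor}, a measure of full support with this property has a positive log-concave density. Thus $\mu=e^\ell d\xi$, and $\ell_0=\ell-\kappa|\xi|^2/2$ is concave along every segment in $\mathcal C$.

The function $\ell_0$ is bounded on the compact set where $\frac14\le|\xi|\le\frac34$ and $\xi/|\xi|\in U'$. Let $\xi\in\mathcal C'$. Concavity along the ray through $\xi$, using the values at radii $\frac12$ and $\frac34$, gives $\ell_0(\xi)\le C$.

Next let $e$ be as in (A). The segment from $\xi-e/2$ to $\xi+e/2$ lies in $\mathcal C$, and its endpoints lie in the compact set above. Concavity along this segment gives first $\ell_0(\xi)\ge-C$, and then $|\partial_e\ell_0(\xi)|\le C$ wherever the derivative exists. The admissible vectors $e$ contain a basis, which proves the gradient bound.
\end{proof}

In particular,
\begin{equation}\label{eq:volume}
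 cr^{k+1}\le\mm(B_j(r))\le Cr^{k+1}\qquad(1\le j\le5).
\end{equation}

We regard functions on $Y/G$ as invariant functions on $Y$. The submetry $P$ preserves pointwise Lipschitz constants, and on $Y$ these agree almost everywhere with the norms of gradients \cite{Che}. Hence inner products of gradients of invariant Lipschitz functions on $B_5(r)$ are the Euclidean ones.

Let $u\in C_c^\infty(D_5(r))$, let $w$ be a Lipschitz function on $Y$, and let $\bar w$ be its average with respect to the Haar probability measure of $G$. By invariance of $u$,
\begin{equation}\label{eq:average}
 \int_G\langle\nabla u,\nabla w\rangle(ax)\,da=(\nabla u\cdot\nabla\bar w)(Px)
 \qquad\text{for almost every }x .
\end{equation}
Integrating by parts in $D_5(r)$, we see that $u$ lies in the domain $D(\Delta)$ of the Laplacian of $Y$, with
\begin{equation}\label{eq:laplace}
 \Delta u=\Delta_{\R^{k+1}}u+\nabla\ell\cdot\nabla u .
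\end{equation}

Every $f\in D(\Delta)$ has a Hessian in $L^2$, which vanishes almost everywhere outside the support of $f$. If $\chi\ge0$ is Lipschitz with bounded Laplacian, then Bochner's inequality reads
\begin{equation}\label{eq:bochner}
 \int\chi|\Hess f|^2\le\int\Bigl(\tfrac12|\nabla f|^2\Delta\chi+\chi(\Delta f)^2
 +\Delta f\,\langle\nabla\chi,\nabla f\rangle+\kappa\chi|\nabla f|^2\Bigr).
\end{equation}
For test functions $f$, these facts are in \cite[Section~3.3]{Gig}. They extend to $D(\Delta)$ by heat flow approximation.

\begin{lemma}[Almost parallel gradients]\label{lem:hessian}
For $r\le1/8$ and $1\le i\le k+1$, there is $f\in C_c^\infty(D_4(r))$ with Euclidean gradient $e_i$ on $D_3(r)$ such that the function $Q=|\Hess f|+|\Delta f|$ on $Y$ satisfies
\[
 \int_{B_2(r)}Q\,d\mm\le Cr^{k+1/2},\qquad \int_YQ\,d\mm\le Cr^{k}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the product of $(\xi-re_1)\cdot e_i$ with a standard cutoff between $D_3(r)$ and $D_4(r)$. By \eqref{eq:laplace} and Lemma~\ref{lem:density}, we have $|\nabla f|\le C$ and $|\Delta f|\le C/r$ on $Y$. On $B_3(r)$ we have $|\nabla f|=1$ and $|\Delta f|\le C$.

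Taking $\chi=1$ in \eqref{eq:bochner} gives $\int|\Hess f|^2\le Cr^{k-1}$. Next let $\chi$ be a standard cutoff between $D_2(r)$ and $D_3(r)$. The first term on the right of \eqref{eq:bochner} is then $\frac12\int\Delta\chi=0$. The other integrands are bounded by $C/r$ and are supported in $B_3(r)$. Thus $\int_{B_2(r)}|\Hess f|^2\le Cr^k$. Both assertions now follow from \eqref{eq:volume} and the Cauchy--Schwarz inequality.
\end{proof}

\section{The heat kernel along orbits}\label{sec:heat}

Let $p_t$ be the heat kernel of $Y$, and write $p_t^x=p_t(x,\cdot)$. Set
\[
 V(x,t)=\mm(B(x,\sqrt t)),\qquad E_t(x,z)=V(x,t)^{-1}e^{-d(x,z)^2/6t}.
\]
For $0<t\le1$, the estimates of Jiang--Li--Zhang \cite{JLZ}, in the form collected in \cite[Section~2.2]{AHPT}, give together with the doubling property
\begin{equation}\label{eq:heat}
\begin{gathered}
 p_t^x+\sqrt t\,|\nabla p_t^x|+t\,|\Delta p_t^x|\le CE_t(x,\cdot),\\
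 p_t(x,z)\ge c\,V(x,t)^{-1}e^{-d(x,z)^2/3t}.
\end{gathered}
\end{equation}

Let $f$ and $Q$ be as in Lemma~\ref{lem:hessian}, write $Dw=\langle\nabla f,\nabla w\rangle$, and put
\[
 M_t(x)=\int_0^t\frac1{\sqrt{st}}\int_YE_s(x,z)\,Q(z)\,d\mm(z)\,ds .
\]
This function is $G$-invariant. By doubling, $\int_{B_1(r)}E_s(x,z)\,d\mm(x)$ is at most $C$ for all $z$, and at most $Ce^{-cr^2/s}$ for $z\notin B_2(r)$. Since $\int_0^t(st)^{-1/2}ds=2$, Lemma~\ref{lem:hessian} yields
\begin{equation}\label{eq:M}
 \int_{B_1(r)}M_t\,d\mm\le C\bigl(r^{k+1/2}+r^ke^{-cr^2/t}\bigr).
\end{equation}

\begin{lemma}\label{lem:commutator}
For $a\in G$ and $0<t\le1$, the Lipschitz function $T_a(x)=p_t(x,ax)$ satisfies
\[
 |DT_a(x)|\le C\,V(x,t)^{-1}M_t(x)\qquad\text{for almost every }x,
\]
with $C$ independent of $a$.
\end{lemma}

\begin{proof}
For test functions $\alpha,\beta$ we have
\begin{align}
 \int(\beta\,D\alpha+\alpha\,D\beta)&=-\int\Delta f\,\alpha\beta,\label{eq:parts}\\
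 \int(\Delta\alpha\,D\beta+\Delta\beta\,D\alpha)
 &=\int\bigl(\Delta f\,\langle\nabla\alpha,\nabla\beta\rangle-2\Hess f(\nabla\alpha,\nabla\beta)\bigr).\label{eq:symmetric}
\end{align}
The second formula is the defining identity of the Hessian \cite[Section~3.3]{Gig}, tested against the constant function $1$.

Let $x'=ax$, so that $V(x',t)=V(x,t)$ and $M_t(x')=M_t(x)$. For $0<s<t$, put $\alpha=p_s^x$, $\beta=p_{t-s}^{x'}$ and
\[
 I(s;x,x')=\int\alpha\,D\beta .
\]
By \eqref{eq:parts},
\[
 \partial_sI=\int(\Delta\alpha\,D\beta-\alpha\,D\Delta\beta)
 =\int(\Delta\alpha\,D\beta+\Delta\beta\,D\alpha+\Delta f\,\alpha\,\Delta\beta).
\]
For $s\le t/2$, formulas \eqref{eq:symmetric} and \eqref{eq:heat} therefore give
\[
 |\partial_sI|\le\int Q\,\bigl(2|\nabla\alpha||\nabla\beta|+\alpha|\Delta\beta|\bigr)
 \le\frac{C}{V(x,t)\sqrt{st}}\int E_s(x,\cdot)\,Q .
\]
The same estimate holds with $x$ and $x'$ interchanged. At $s=t/2$, formula \eqref{eq:parts} gives
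\[
 |I(\tfrac t2;x,x')+I(\tfrac t2;x',x)|\le\int Q\,p_{t/2}^x\,p_{t/2}^{x'}\le\frac{C\,M_t(x)}{V(x,t)},
\]
because $E_{t/2}\le CE_s$ for $t/2\le s\le t$. Integrating in $s$, we obtain
\begin{equation}\label{eq:I}
 |I(s;x,x')+I(s;x',x)|\le C\,V(x,t)^{-1}M_t(x)\qquad(0<s\le t/2).
\end{equation}

It remains to let $s\to0$. This needs care, because the pairs $(x,ax)$ form a null set in $Y\times Y$. Let $\psi_j$ be an orthonormal basis of eigenfunctions, with $\Delta\psi_j=-\lambda_j\psi_j$. Their suprema and Lipschitz constants grow at most polynomially in $\lambda_j$, and $\lambda_j$ grows at least like a positive power of $j$ \cite[Appendix]{AHPT}. Hence
\[
 I(s;x,x')=\sum_je^{-\lambda_j(t-s)}\,\psi_j(x')\int p_s^x\,D\psi_j ,
\]
and the series converges uniformly for $s\le t/2$. For almost every $x$, both $x$ and $ax$ are Lebesgue points of all the bounded functions $D\psi_j$. By \eqref{eq:heat}, the sum in \eqref{eq:I} then converges to
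\[
 \sum_je^{-\lambda_jt}\bigl(\psi_j(ax)\,(D\psi_j)(x)+\psi_j(x)\,(D\psi_j)(ax)\bigr).
\]
Since $f$ is invariant, $(D\psi_j)\circ a=D(\psi_j\circ a)$. As $T_a=\sum_je^{-\lambda_jt}\psi_j\,(\psi_j\circ a)$, the limit equals $DT_a(x)$ almost everywhere.
\end{proof}

Fix $y\in P^{-1}(v)$. Let $H=G_y$ be its isotropy group, and let $H_0$ be the identity component of $H$.

\begin{proposition}\label{prop:fixed}
The group $H_0$ fixes a point $x$ with $0<d(v,Px)<1$.
\end{proposition}

\begin{proof}
Using the Haar probability measure of $H_0$, define Lipschitz functions on $Y$ and $Y/G$ by
\[
 \theta_t(x)=\frac1{p_t(x,x)}\int_{H_0}p_t(x,ax)\,da,\qquad
 \Theta_t(Px)=\max_{a\in G}\theta_t(ax).
\]
We have $0<\theta_t\le1$, since $p_t(x,ax)^2\le p_t(x,x)\,p_t(ax,ax)=p_t(x,x)^2$. Let $A_t(r)$ be the Lebesgue average of $\Theta_t$ over $D_1(r)$.

\emph{Variation of $A_t$.} Lemma~\ref{lem:commutator} and the lower bound in \eqref{eq:heat} give $|D\theta_t|\le CM_t$. For $q\ge2$, put
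\[
 \Theta_{t,q}(Px)=\Bigl(\int_G\theta_t(ax)^q\,da\Bigr)^{1/q}.
\]
We apply \eqref{eq:average} with $u=f$ and $w=\theta_t^q$. By H\"older's inequality, $|\partial_i\Theta_{t,q}|\le CM_t$ almost everywhere on $D_1(r)$, with $C$ independent of $q$. Letting $q\to\infty$ gives the same bound for $\partial_i\Theta_t$. Now $A_t(r)$ is the average of $\xi\mapsto\Theta_t(r\xi)$ over the fixed ball $B(e_1,\delta)$. Summing over $i$ and using Lemma~\ref{lem:density} and \eqref{eq:M}, we find
\[
 |A_t'(r)|\le C\bigl(r^{-1/2}+r^{-1}e^{-cr^2/t}\bigr).
\]
Consequently, for $\Lambda\ge1$ and $\Lambda\sqrt t\le r_1\le1/8$,
\begin{equation}\label{eq:variation}
 |A_t(r_1)-A_t(\Lambda\sqrt t)|\le C\bigl(\sqrt{r_1}+e^{-c\Lambda^2}\bigr).
\end{equation}

\emph{A lower bound near the vertex.} Let $r=\Lambda\sqrt t$. Over each $\xi\in D_1(r)$ there is a point $x$ with $d(x,y)=|\xi|\le2r$. Since $H_0$ fixes $y$, the orbit $H_0x$ lies in the closed ball of radius $2r$ about $y$. By Bishop--Gromov comparison, this ball is covered by at most $C\Lambda^N$ balls of radius $\sqrt t$.

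For one of these balls, the set $Z$ of those $a\in H_0$ which move $x$ into it has measure at least $c\Lambda^{-N}$. If $a_0\in Z$, then every element of $a_0^{-1}Z$ moves $x$ by at most $2\sqrt t$. By \eqref{eq:heat}, $\theta_t(x)\ge c\Lambda^{-N}$. Hence
\begin{equation}\label{eq:lower}
 A_t(\Lambda\sqrt t)\ge c\Lambda^{-N}.
\end{equation}

\emph{Conclusion.} The bound \eqref{eq:lower} is polynomial in $\Lambda$, whereas the error in \eqref{eq:variation} decays exponentially. Choosing first $\Lambda$ large and then $r_1$ small, we obtain $c_1>0$ such that $A_t(r_1)\ge c_1$ for all small $t$. Thus there are points $x_t\in B_1(r_1)$ with
\[
 c_1\le\theta_t(x_t)\le C\int_{H_0}e^{-d(x_t,ax_t)^2/6t}\,da .
\]
Along a sequence $t\to0$, they converge to a point $x$ with $0<d(v,Px)<1$. The integrand tends to zero whenever $ax\ne x$. By dominated convergence, the closed subgroup $H_0\cap G_x$ has positive Haar measure in $H_0$. Since $H_0$ is connected, $H_0\subset G_x$.
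\end{proof}

\section{Local homology and the proofs of the main results}

The next statement is Kleiner's isotropy lemma \cite{Kle}. Its proof applies here because geodesics in $\RCD(K,N)$ spaces do not branch \cite{Den}.

\begin{lemma}\label{lem:type}
Over a connected open subset of $Y/G$ which is a smooth Riemannian manifold without boundary, all isotropy groups are conjugate.
\end{lemma}

\begin{proof}
Two nearby points of the subset lie in the interior of a short minimizing geodesic $\gamma$. Since $P$ is a submetry, $\gamma$ has a lift $\widetilde\gamma$ of the same length. Suppose that $a\in G$ fixes an interior point of $\widetilde\gamma$. The path which follows $\widetilde\gamma$ up to this point and $a\widetilde\gamma$ afterwards is another lift of $\gamma$ of the same length, so it is minimizing. Nonbranching forces $a\widetilde\gamma=\widetilde\gamma$. Thus the isotropy group is constant along the interior of $\widetilde\gamma$, and the orbit type is locally constant.
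\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:type}, the isotropy groups over the punctured ball are conjugate and have dimension at least $\dim H$. Mostow's slice theorem \cite{Mos} provides an invariant neighborhood $G\times_HS$ of the orbit $Gy$, and we may assume that $S/H=B(v,r_2)$. For $x\in S$ we have $G_x\subset H$, and hence $H_0\subset G_x$. Therefore all orbits over the unit ball have dimension $l=\dim G/H$, and $H$ acts on $S$ through the finite group $H/H_0$.

On $S\setminus\{y\}$, the stabilizers in $H/H_0$ all have the same order. Since they are upper semicontinuous, they are locally constant. It follows that
\[
 S\setminus\{y\}\longrightarrow B(v,r_2)\setminus\{v\}\cong(0,r_2)\times\Sigma
\]
is a finite covering. Hence $S\cong C^\circ(\widetilde\Sigma)$ for a finite cover $\widetilde\Sigma$ of $\Sigma$, and $y$ has a neighborhood $\mathcal N\cong\R^l\times S$.

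To see that $\widetilde\Sigma$ is connected, choose a component of $\mathcal N\setminus Gy$. Let $w_r=\min\{1,d(\cdot,Gy)/r\}$ on this component, and let $w_r=0$ on the rest of $\mathcal N$. By \eqref{eq:volume} and the doubling property of $\mu$,
\[
 \int_{\mathcal N}|\nabla w_r|\,d\mm\le r^{-1}\mu(B(v,r))\le Cr^k\longrightarrow0 .
\]
The local $(1,1)$-Poincar\'e inequality \cite{Raj} shows that the indicator function of the component is almost everywhere constant near $y$. Every component accumulates at $y$, so there is only one.

Finally, if $\Sigma$ is simply connected, then $\widetilde\Sigma=\Sigma$. In that case $H$ acts trivially on $S$, and $G\times_HS\cong G/H\times B(v,r_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g=g_1$ from Lemma~\ref{lem:link}, with $\eps$ small. Proposition~\ref{prop:spheres} gives (i), after passing to a subsequence.

In (ii), $Y$ is compact because $X$ and $G$ are. Theorem~\ref{thm:rigid} gives local triviality at both vertices. Lemma~\ref{lem:type} and the slice theorem give it on the smooth part. A point $y$ over a vertex has a neighborhood $\R^l\times C^\circ(\CP^m)$, so that
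\[
 H_j(Y,Y\setminus\{y\};\Z)\cong\widetilde H_{j-l-1}(\CP^m;\Z).
\]
This is \eqref{eq:homology}. The rational local homology is thus nonzero in $m\ge2$ degrees. At any point of a manifold or an orbifold, it is nonzero in at most one degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frames}]
Let $E_i\to Y$. After passing to a subsequence, the normalized volume measures converge to a measure which makes $Y$ an $\RCD(K,N)$ space. The actions converge as well, to the action of a compact group $G$ of isometries with $Y/G=X$ \cite[Section~3]{FY}. The limit action preserves the limit measure. Hence Theorem~\ref{thm:main}(ii) applies.

For even $n\ge6$, statement (F) therefore fails for the spheres of Theorem~\ref{thm:main}(i). For odd $n\ge7$, it fails for their products with circles whose lengths tend to zero.
\end{proof}

\section{On what remains of Yamaguchi's conjecture}

Without collapse, the manifold conclusion can be recovered even if the metric on the fibers is kept fixed, provided that one may change the connection. The resulting metrics are not claimed to satisfy a curvature bound.

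\begin{proposition}[Change of connection]\label{prop:repair}
Let $M_i\to X'$ be a noncollapsing sequence of closed connected oriented $n$-manifolds satisfying \eqref{eq:class}. Fix a bi-invariant metric on $\SO(n)$. After passing to a subsequence, the oriented frame bundles carry principal connections whose connection metrics converge to a topological manifold, which is a principal $\SO(n)$ bundle over $X'$.
\end{proposition}

\begin{proof}
Perelman's Stability Theorem \cite{Kap2} provides homeomorphisms $\Phi_i:X'\to M_i$ which are $o(1)$-approximations. We may assume that they all induce the same orientation on $X'$. The bundles $\Phi_i^*TM_i$ have the same Euler class and, by Novikov's theorem, the same rational Pontryagin classes. These classes determine an oriented vector bundle over a finite complex up to finitely many possibilities \cite[Appendix]{Bel}. We may therefore assume that all the bundles are classified by one Lipschitz map $F$ from $X'$ to an oriented Grassmannian.

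Embed the Grassmannian in a Euclidean space, and realize the convergence $M_i\to X'$ in a common metric space. Lipschitz extension, smoothing and nearest point projection then produce smooth, uniformly Lipschitz maps $F_i$ from $M_i$ to the Grassmannian, with $F_i\circ\Phi_i\to F$ uniformly. For large $i$, the map $F_i$ classifies $TM_i$. We use it to pull back the standard connection.

The holonomy of a loop of length $L$ now lies within distance $CL$ of the identity, uniformly in $i$. The proof of \cite[Theorem~10.1]{QT} uses no other property of the connection, and it gives the assertion.
\end{proof}

\begin{remark}
The curvature hypothesis on $Y$ in Theorem~\ref{thm:main} cannot be omitted. The metric
\[
 dr^2+\phi(r)^2\bigl(\pi^*g+\vartheta^2\bigr)
\]
on $S^{2m+2}$ is invariant under the circle action and has quotient $X$. It is smooth away from two points, and it is bi-Lipschitz equivalent to the round metric. We do not decide whether every limit under \eqref{eq:class} is homeomorphic to the quotient of a manifold by a compact Lie group. Theorem~\ref{thm:main} shows that such a description, if it exists, cannot in general be realized isometrically by a space with a lower Ricci curvature bound.
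\end{remark}

\end{document}
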